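\documentclass{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\lk{\mathrm{lk}}
\def\Res{\mathrm{Res}}
\def\sminus{\smallsetminus}

\begin{document}

\title{On minimal Seifert rank and the Casson invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Garoufalidis and Teichner that the
2-loop part of the Kontsevich integral contains infinitely many independent
obstructions for a knot with trivial Alexander polynomial to have minimal
Seifert rank.

A cut-and-paste argument shows that minimal Seifert rank forces the Casson
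invariant of the $p$-fold cyclic branched cover to be proportional to $p$ for
$p\geq 3$. Casson's surgery formula shows that this fails for certain cables of
Whitehead doubles.
\end{abstract}

\maketitle

\section{A question about Seifert surfaces}
\label{sec.question}

If $S$ is the Seifert form of a Seifert surface of genus $g$, then $S-S^T$ is
unimodular of rank $2g$, so $S$ has rank at least $g$. Garoufalidis and Teichner
\cite{GT} gave a name to the case of equality.

\begin{definition}
A knot has {\em minimal Seifert rank} if, for some $g$, it bounds a Seifert
surface of genus $g$ with a Seifert form of rank $g$.
\end{definition}

Such a knot has trivial Alexander polynomial, as one sees from the normal form
in Lemma~\ref{lem.basis}. The converse was asserted by Freedman
\cite[Lemma~2]{F} and disproved twenty years later by the following result.

\begin{theorem}[\cite{GT}]
\label{thm.main}
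Trivial Alexander polynomial does not imply minimal Seifert rank. In fact, on
the monoid of knots with trivial Alexander polynomial, the 2-loop part $Q$ of
the Kontsevich integral induces an epimorphism $\overline Q$ onto an infinitely
generated abelian group, and $\overline Q(K)=0$ whenever $K$ has minimal Seifert
rank.
\end{theorem}

The original proof computes $Q$. It presents a knot of minimal Seifert rank by a
string link, unties the string link by the Murakami--Nakanishi theorem,
simplifies the resulting claspers by sliding edges and cutting leaves, and
evaluates them with the clasper formula for the rational Kontsevich integral.
Its authors point out that they knew no classical approach to the question.

The proof below takes none of these steps, and the only invariant it computes is
Casson's. It rests on one observation: if $E$ denotes the 3-sphere cut open
along a punctured Heegaard surface, then stacking two copies of $E$ gives $E$
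again. The Kontsevich integral enters only at the end, when a formula of
Garoufalidis and Kricker identifies our obstructions as linear functions of $Q$.
The first of our examples is the $(3,1)$-cable of an untwisted Whitehead double
of a trefoil.

\section{The relevant 3-manifold invariant}
\label{sec.relevant}

Manifolds are oriented and homology has integer coefficients. We use three
properties of the Casson invariant $\lambda$ of homology 3-spheres.

\begin{itemize}
\item[(C1)]
$\lambda(S^3)=0$, $\lambda(N\# N')=\lambda(N)+\lambda(N')$ and
$\lambda(-N)=-\lambda(N)$.

\item[(C2)]
If knots $J_1,\dots,J_r\subset S^3$ bound disjoint Seifert surfaces, then
$(+1)$-surgery on all of them gives a homology sphere with Casson invariant
$\sum_i\frac12\Delta_{J_i}''(1)$. Here $\Delta$ is the symmetric Alexander
polynomial with $\Delta(1)=1$. For a Seifert matrix $W$ of genus one,
$\frac12\Delta''(1)=\det W$.

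\item[(C3)]
$\lambda$ has degree two, in the following sense. The {\em Lagrangian} of a
homology handlebody $A$ is the kernel of $H_1(\partial A)\to H_1(A)$. Let
$A_1,\dots,A_r$ be disjoint homology handlebodies in a homology sphere $N$, and
let $A_i'$ be a homology handlebody with the same boundary and the same
Lagrangian as $A_i$. Replacing $A_i$ by $A_i'$ for all $i\in I$ gives a homology
sphere $N_I$, and
$$
\sum_{I\subset\{1,\dots,r\}}(-1)^{|I|}\lambda(N_I)=0\qquad\text{if } r\geq3.
$$
\end{itemize}

The first two are due to Casson, see \cite{AM}. The third follows from Lescop's
sum formula \cite{L}; as stated here, it is the part of internal degree two of
the theorem in the introduction of \cite{M}.

Let $K$ be a knot with trivial Alexander polynomial in a homology sphere $M$.
Its $p$-fold cyclic branched cover $M_p(K)$ is a homology sphere, and we put
$$
\lambda_p(K):=\frac1p\,\lambda(M_p(K)).
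$$

\begin{proposition}[Realization]
\label{prop.real}
For every $n\geq1$ there is a knot $K_n\subset S^3$ with trivial Alexander
polynomial such that
$$
\lambda_p(K_n)=\begin{cases}0&\text{if $p$ divides $n$,}\\
\pm2&\text{otherwise,}\end{cases}
$$
where the sign does not depend on $p$.
\end{proposition}

\begin{proposition}[Linearity]
\label{prop.linear}
If $K$ has minimal Seifert rank, then
$\lambda_3(K)=\lambda_4(K)=\lambda_5(K)=\cdots$.
\end{proposition}

In particular, no $K_n$ with $n\geq3$ has minimal Seifert rank. For the rest of
Theorem~\ref{thm.main} we recall two general facts about $Q$ on knots with
trivial Alexander polynomial.

\begin{itemize}
\item[(Q1)]
$Q$ takes values in a $\BQ$-vector space, is additive under connected sum, and
changes sign under mirror image \cite{GK1,GR}.

\item[(Q2)]
For each $p$ there is a linear functional $r_p$ on that space with
$\lambda_p(K)=r_p(Q(K))$. Indeed, \cite[Corollary~1.2(a)]{GK2} states that
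$$
\lambda(M_p(K))=\tfrac13\Res_pQ(K)+\tfrac18\sigma_p(K).
$$
Here $\Res_p$ is linear (it is a normalized sum over $p$-th roots of unity), and
the total $p$-signature $\sigma_p(K)$ is zero when $\Delta_K=1$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By (Q1), the values of $Q$ on knots with trivial Alexander polynomial form an
abelian group. Divide it by the subgroup generated by the values on knots of
minimal Seifert rank, and let $\overline Q$ be the induced epimorphism onto the
quotient. This is the same map as in \cite{GT}, and it vanishes on knots of
minimal Seifert rank by construction. It remains to show that the quotient is
not finitely generated.

Suppose that $\sum_{n=3}^m c_n\overline Q(K_n)=0$ for some $m\geq3$ and integers
$c_n$. By (Q2) and Proposition~\ref{prop.linear}, the functional $r_{m+1}-r_m$
descends to the quotient. By Proposition~\ref{prop.real}, its value on
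$\overline Q(K_n)$ is $0$ for $n<m$ and $\pm2$ for $n=m$. So $c_m=0$, and by
induction all $c_n$ vanish. Hence $\overline Q(K_3),\overline Q(K_4),\dots$ are
linearly independent.
\end{proof}

\begin{remark}
The proof applies word for word to the monoid of knots in homology spheres. To
get examples in a fixed homology sphere $M$, place $K_n$ in a ball in $M$. This
adds $\lambda(M)$ to every $\lambda_p$, and so does not change the differences
$\lambda_{p+1}-\lambda_p$.
\end{remark}

\begin{remark}
By (C1) and the two propositions, the map
$K\mapsto(\lambda_{p+1}(K)-\lambda_p(K))_{p\geq3}$ is itself an epimorphism onto
a group of infinite rank which vanishes on knots of minimal Seifert rank. Thus
(Q1) and (Q2) are needed only because Theorem~\ref{thm.main} mentions the
Kontsevich integral. On the other hand, \cite[Propositions~2.1 and~2.3]{GT}
describe the exact sets of values of $Q$. The theorem does not require this
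finer information, and we do not recover it.
\end{remark}

Several earlier works are close to ours. Hoste \cite{H} computed the Casson
invariants of the cyclic branched covers of untwisted doubles, which gives the
case $n=1$ of Proposition~\ref{prop.real}. Tsutsumi \cite{T} treated covers
branched along satellites, and Ohtsuki gave formulas for $Q$ of a cable
\cite{O1} and for $Q$ in terms of a spine of a Seifert surface \cite{O2}. So we
claim no novelty for the values in Proposition~\ref{prop.real}, though we derive
them directly. The idea of applying finite type properties to the lifts of a
surgery in a branched cover appears in Kricker's work \cite{K}, and (Q2) was
conjectured by Garoufalidis and Rozansky, see \cite{GR}.
Proposition~\ref{prop.linear} could also be deduced from (Q2) and
\cite[Proposition~2.3]{GT}. What appears to be new is its direct proof, which
lets the implication run the other way.

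\tableofcontents

\section{Seifert forms of minimal rank}
\label{sec.forms}

For a Seifert surface $\Sigma$ we write $S(x,y)=\lk(x^+,y)$ for the Seifert form
on $H_1(\Sigma)$, so that $x\cdot y=S(x,y)-S(y,x)$ is the intersection form. The
next lemma is also part of \cite[Lemma~4.2]{GT}; we include a proof.

\begin{lemma}
\label{lem.basis}
If $\Sigma$ has genus $g$ and $S$ has rank $g$, then in a suitable basis $S$ has
the matrix $\left(\begin{smallmatrix}0&0\\ I_g&0\end{smallmatrix}\right)$. Any
two such surfaces of genus $g$ are related by an orientation preserving
diffeomorphism which preserves the Seifert forms.
\end{lemma}

\begin{proof}
The classes $a$ with $S(a,-)=0$ form a direct summand of rank $g$; let
$a_1,\dots,a_g$ be a basis of it. Since the intersection form is unimodular,
there are classes $c_i$ with $S(c_i,a_j)=c_i\cdot a_j=\delta_{ij}$. Put
$b_j=c_j-\sum_kS(c_k,c_j)a_k$. Then $S(b_i,a_j)=\delta_{ij}$ and
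$S(b_i,b_j)=0$. The classes $a_i,b_i$ have a unimodular intersection matrix, so
they form the required basis. The second claim follows because every symplectic
isomorphism between the first homology groups of two surfaces with one boundary
component is induced by an orientation preserving diffeomorphism
\cite[Theorem~6.4]{FM}.
\end{proof}

\section{Cutting and stacking}
\label{sec.stack}

Let $K\subset M$ bound a surface $\Sigma$ as in Lemma~\ref{lem.basis}, and let
$H$ be $M$ cut open along $\Sigma$. Its boundary consists of two copies
$\Sigma^+$ and $\Sigma^-$ of $\Sigma$, which meet along $K$.

If $X$ and $Y$ are 3-manifolds with this boundary, then so is the manifold $XY$
obtained by gluing $\Sigma^-\subset X$ to $\Sigma^+\subset Y$. Let $[X]$ be the
closed manifold obtained from $X$ by gluing $\Sigma^-$ to $\Sigma^+$. Then
$[XY]=[YX]$, and the usual construction of cyclic branched covers reads
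$$
M_p(K)=[H^p].
$$

We compare $H$ with a model. Take the standard Heegaard splitting
$S^3=U\cup V$ of genus $g$, and write the Heegaard surface as $\Sigma_0\cup D$,
where $D$ is a disk and $U$ lies on the positive side of $\Sigma_0$. Cutting
$S^3$ open along $\Sigma_0$ leaves
$$
E:=U\cup_DV.
$$
The positive push-offs of $g$ independent meridians of $U$ bound disks disjoint
from $\Sigma_0$. So the Seifert form of $\Sigma_0$ has rank at most $g$, and
therefore exactly $g$. Use Lemma~\ref{lem.basis} to identify $\Sigma_0$ with
$\Sigma$, and hence $\partial E$ with $\partial H$.

\begin{lemma}
\label{lem.stack}
With this identification,
\begin{itemize}
\item[(a)] $H$ and $E$ are homology handlebodies with the same Lagrangian;
\item[(b)] $EE\cong E$ relative to the boundary;
\item[(c)] $[HEHE]\cong[HE]\,\#\,[HE]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Alexander duality, $H$ is a homology handlebody, and a class in $H_1(H)$
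vanishes exactly when it has linking number zero with all of $H_1(\Sigma)$. So
the Lagrangian of $H$ consists of the classes $x^++y^-$, with
$x,y\in H_1(\Sigma)$, such that $S(x,z)+S(z,y)=0$ for all $z$. The same
description holds for $E$, with the same form $S$.

(b) We have $EE=U\cup_D(V\cup_{\Sigma_0}U)\cup_DV$. The piece in parentheses is
$S^3$ cut open along $D$, which is a ball bounded by the two copies of $D$.
Absorbing it into a collar of $D$ leaves $U\cup_DV$.

(c) The two copies of $D$ in $[HEHE]$ have the same boundary, so together they
form a sphere. Each side of this sphere is a copy of $V\cup H\cup U$. That is
$[HE]$ cut open along $D$, or in other words $[HE]$ with an open ball removed.
\end{proof}

\section{The invariants $\lambda_p$}
\label{sec.proofs}

\subsection{Linearity}

\begin{proof}[Proof of Proposition~\ref{prop.linear}]
Let $p\geq3$. By Lemma~\ref{lem.stack}(b) we have $[E^p]=[E]=S^3$. Index the $p$
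copies of $E$ in $[E^p]$ cyclically by $\BZ/p$, and make them disjoint by
removing collars. By Lemma~\ref{lem.stack}(a), property (C3) applies to their
replacement by copies of $H$. Let $\phi(I)$ be the Casson invariant of the
manifold obtained by replacing those indexed by $I\subset\BZ/p$. Since
$\phi(\emptyset)=0$, inclusion--exclusion and (C3) give
$$
\lambda[H^p]=\phi(\BZ/p)=\sum_i\phi(\{i\})
+\sum_{\{i,j\}}\big(\phi(\{i,j\})-\phi(\{i\})-\phi(\{j\})\big),
$$
where the second sum runs over two-element subsets.

By Lemma~\ref{lem.stack}(b), every nonempty run of copies of $E$ may be
shortened to a single copy. Hence:
\begin{itemize}
\item $\phi(\{i\})=\lambda[HE]$ for all $i$.
\item $\phi(\{i,j\})=\lambda[HHE]$ for each of the $p$ adjacent pairs. This is
where we use $p\geq3$.
\item $\phi(\{i,j\})=\lambda[HEHE]=2\lambda[HE]$ for every other pair, by
Lemma~\ref{lem.stack}(c) and (C1). These pairs contribute zero.
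\end{itemize}
Therefore $\lambda[H^p]=p\,\lambda[HE]+p\,(\lambda[HHE]-2\lambda[HE])$, that is,
$$
\lambda_p(K)=\lambda[HHE]-\lambda[HE].
$$
The right-hand side does not depend on $p$.
\end{proof}

\subsection{Realization}

\begin{proof}[Proof of Proposition~\ref{prop.real}]
Let $O\cup C$ be the $(2,2n)$ torus link; it consists of two unknots with
linking number $n$. Let $\eta$ be an untwisted Whitehead double of $C$, lying in
a thin tube around $C$. Let $J$ be an untwisted Whitehead double of $\eta$,
lying in a thin tube around $\eta$. An untwisted double of an unknot is
unknotted, so $J$ is an unknot in $S^3$. Thus $(+1)$-surgery on $J$ gives $S^3$
again, and we define $K_n$ to be the image of $O$.

Inside the tube around $\eta$, the knot $J$ bounds the usual genus one surface
$F$, which is the plumbing of a small Hopf band and a $0$-framed annulus along
$\eta$. As $\eta$ is null-homotopic in $S^3\sminus O$, the preimage of $F$ in
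any cyclic cover of $S^3\sminus O$ consists of disjoint copies of $F$. The
corresponding cover for $K_n$ is obtained by $(+1)$-surgery on their boundaries.

The infinite cyclic cover of $S^3\sminus O$ is $\BR^3$. The first homology of
the complement of the lifts of $J$ in $\BR^3$ is generated by their meridians.
Their longitudes bound the lifts of $F$, so the surgeries kill all these
generators. Hence the Alexander module of $K_n$ vanishes, and $\Delta_{K_n}=1$.

The $p$-fold cover branched along $O$ is $S^3$. Let $\eta_k$, $k\in\BZ/p$, be
the lifts of $\eta$, indexed by the action of the deck group. The $0$-framing of
$\eta$ lifts to a framing $f\in\BZ$ of each $\eta_k$. Linking numbers with the
core of the Hopf band are computed inside a small ball, so they do not change on
lifting. Each of the $p$ lifts of $F$ therefore has Seifert matrix
$\left(\begin{smallmatrix}\pm1&1\\0&f\end{smallmatrix}\right)$, with the sign
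given by the Hopf band. By (C2),
$$
\lambda_p(K_n)=\pm f.
$$

It remains to find $f$. The $0$-framed parallel of $\eta$ has intersection
number zero with a Seifert surface for $\eta$. So each lift of this parallel has
intersection number zero with the preimage of that surface, whose boundary is
$\bigcup_k\eta_k$. This says that
$$
f=-\sum_{k\neq0}\lk(\eta_0,\eta_k).
$$
In the tube around $C$, the knot $\eta$ bounds an immersed disk with a single
clasp. It pierces the interior of this disk twice, both times with the sign
$\epsilon=\pm1$ of the clasp. Lift the disk to one bounded by $\eta_0$. A path
in the disk from one sheet of the clasp to the other runs once along $C$, and so
links $O$ exactly $\pm n$ times. Hence the lifted disk is pierced once by
$\eta_n$ and once by $\eta_{-n}$, both times with sign $\epsilon$, and these are
its only interior intersections with lifts of $\eta$. If $p$ divides $n$, no
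$\eta_k$ with $k\neq0$ meets it, and $f=0$. Otherwise $f=-2\epsilon$.
\end{proof}

\begin{remark}
The knots $K_n$ are easy to name. For one of the two choices of clasp in $J$,
the surgery on $J$ turns a meridian $\mu$ of $\eta$ into a trefoil. By the
symmetry of the Whitehead link, a meridian of $C$ is an untwisted double of
$\mu$ in the complement of $\eta$, and $O$ is the $(n,1)$-cable of this meridian
of $C$. All these curves have linking number zero with $J$, so the surgery
preserves their $0$-framings. Thus $K_n$ is the $(n,1)$-cable of an untwisted
Whitehead double of a trefoil. For $n=3$, the 3-fold and 4-fold branched covers
have Casson invariants $0$ and $\pm8$, and these two numbers already rule out
minimal Seifert rank.
\end{remark}

\end{document}
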